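\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\bs{\backslash}

\begin{document}
\title{Flat cycles and norm forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avramidi and Nguyen-Phan that flat $(m-1)$-tori are nonzero in the rational homology of congruence covers of $\SL_m\Z\bs\SL_m\R/\SO(m)$, and that the dimension of their span tends to infinity with the level. The sign of an intersection between such a torus and a complementary cycle is the sign of a bounded integer, and a bounded integer is determined by its residue modulo a large level.
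\end{abstract}
\maketitle

\section{Introduction}
Let $m\geq2$ and $H=\SL_m\R/\SO(m)$. By a \emph{flat} we mean a flat of the maximal dimension $m-1$ in $H$. A flat is \emph{periodic} if its stabilizer in $\SL_m\Z$ acts cocompactly on it. This is equivalent to compactness of its image in $\SL_m\Z\bs H$ (Lemma~\ref{compact}). Periodic flats are the higher rank analogues of closed geodesics, and Avramidi and Nguyen-Phan \cite{AN} showed that they carry homology in congruence covers. Our purpose is to prove their two theorems by a more elementary argument.

Fix a torsion-free subgroup $\Gamma$ of finite index in $\SL_m\Z$, and put
$$\Gamma(q)=\Gamma\cap\ker\big(\SL_m\Z\to\SL_m(\Z/q)\big).$$
A periodic flat $X$ projects to an immersed torus $\overline X$ in $\Gamma(q)\bs H$, called a \emph{flat cycle}.

\begin{thm}\label{one}
If a flat $X$ has compact image in $\SL_m\Z\bs H$, then $[\overline X]\neq0$ in $H_{m-1}(\Gamma(q)\bs H;\Q)$ for all sufficiently large $q$.
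\end{thm}

As in \cite{AN}, we intersect $X$ with copies of $(\SL_{m-1}\R/\SO(m-1))\times\R$. We label them $Y(v,w)$, with $v,w\in\Z^m$, and make two observations.
\begin{itemize}
\item[1)] There is a polynomial $F$ with integer coefficients, the norm form of $X$, such that the sign of the intersection $X\cap Y(v,w)$ is the sign of $F(v)$.
\item[2)] Among the $\Gamma(q)$-translates of $Y(v,w)$ that meet $X$, the value of $F$ is bounded independently of $q$, and it is constant modulo $q$.
\end{itemize}
For large $q$ the value of $F$ is therefore constant, and the intersections cannot cancel. The bound in 2) also shows that there are no intersections at all when $|F(v)|$ is large. Applying this to the translates of $X$ by a unipotent matrix gives the main theorem.

\begin{thm}\label{main}
For every $N$ there is a $q_0$ such that, for all $q\geq q_0$, flat cycles span a subspace of dimension at least $N$ in $H_{m-1}(\Gamma(q)\bs H;\Q)$.
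\end{thm}

\begin{rem}
Taking $q=p^n$ for a prime $p$ gives the statement in \cite{AN}. Besides the standard description of flats, the proof uses only intersection numbers and, to produce one periodic flat, Dirichlet's unit theorem. It occupies Sections~\ref{signs}--\ref{proofs}.
\end{rem}

\subsection*{Related work}
The plan of making all intersections have one sign in a congruence cover goes back to Millson \cite{M} and Millson--Raghunathan \cite{MR}. Its use for flats, and the choice of complementary subspaces, are due to \cite{AN}. The proof there detects intersections by an inductive study of linking at infinity. It controls their signs through $p$-adic double cosets of centralizers, after invoking an embedding theorem of Raghunathan, and it obtains independent classes by perturbing a configuration of simplices in projective space. None of these steps is needed here. The method of \cite{AN} was adapted to other groups by Tshishiku \cite{T} and Zschumme \cite{Z}.

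Studenmund and Tshishiku \cite{ST}, following Xue \cite{X}, gave a second proof of growth, with a rate, by counting the translates of a single flat cycle. They take the existence of a cycle with nonzero intersection number as input, and describe it as the most involved part of the earlier work. We also use translates of a single flat, but do not pursue a rate.

The labelling by pairs $(v,w)$, and the orientation of the normal bundle by the map $A\mapsto Aw$, appear in work of Branchereau \cite{B}. He identifies the intersection numbers of these cycles with flat tori as Fourier coefficients of restricted Hilbert Eisenstein series, extending a theorem of Darmon, Pozzi and Vonk \cite{DPV} for $m=2$. Observation 1) should be regarded as implicit in such formulas. What we add is observation 2) and its use to prove both theorems, which we have not seen elsewhere.

\section{The $\SL_2$ case}
This section is only an illustration. Here $H$ is the hyperbolic plane, and $X$ joins the two zeros of an integral binary quadratic form $F$ with nonsquare discriminant $\Delta>0$. Given a basis $v,v'$ of $\Z^2$, let $Y$ be the geodesic from the cusp $\Q v$ to the cusp $\Q v'$, and write
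$$F(sv+tv')=as^2+bst+ct^2.$$
Then $Y$ crosses $X$ exactly when $ac<0$, and the sign of $a=F(v)$ gives the direction of the crossing. At a crossing, $\Delta=b^2-4ac$ forces $|a|\leq\Delta/4$. (These are the familiar facts behind Conway's river \cite{C}.) Moving the basis by an element of $\Gamma(q)$ changes $a$ by a multiple of $q$. So once $q>\Delta/2$, the $\Gamma(q)$-translates of $Y$ that cross $X$ all have the same $a$, and all cross in the same direction.

\section{The sign lemma}\label{signs}
We view $H$ as the space of positive definite symmetric matrices of determinant one, on which $g\in\SL_m\R$ acts by $A\mapsto gAg^T$. Let $S$ be the oriented sphere of rays in $\R^m$, and write $[v]$ for the ray through $v$.

\subsection*{Complementary subspaces}
A \emph{pair} is an element $(v,w)\in\R^m\times\R^m$ with $v\cdot w>0$. The group $\SL_m\R$ acts on pairs by $g(v,w)=(gv,g^{-T}w)$, preserving $v\cdot w$. Define
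$$f_w\colon H\to S,\quad f_w(A)=[Aw],\qquad\text{and}\qquad Y(v,w)=f_w^{-1}([v]).$$
Every vector is $Bw$ for some symmetric matrix $B$, and rescaling $A$ does not change $[Aw]$, so $f_w$ is a submersion. Hence $Y(v,w)$ is a closed submanifold of codimension $m-1$. It is \emph{cooriented}: $df_w$ orients its normal bundle. Since
$$f_{g^{-T}w}(gAg^T)=gf_w(A)$$
and $g$ preserves the orientation of $S$, the map $g$ takes $Y(v,w)$ to $Y(g(v,w))$ and respects coorientations.

\subsection*{Coordinates adapted to a flat}
Every flat has the form $X=gX_0$, where $g\in\SL_m\R$ and $X_0$ is the set of diagonal matrices in $H$. The map
$$\phi\colon X_0\to S,\qquad \diag(a_1,\dots,a_m)\mapsto[(a_1,\dots,a_m)]$$
is a diffeomorphism onto the positive orthant. We orient $X_0$ by $\phi$, and $X$ by $g$. For a pair $(v,w)$, we write $v_i$ for the entries of $g^{-1}v$ and $w_i$ for the entries of $g^Tw$. Note that $v\cdot w=\sum v_iw_i$.

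\begin{lem}\label{sign}
Suppose that $v_1\cdots v_m\neq0$. Then $X$ meets $Y(v,w)$ if and only if $v_iw_i>0$ for all $i$. In that case they meet transversally in one point, and the sign of the intersection is the sign of $v_1\cdots v_m$.
\end{lem}
\begin{proof}
By equivariance we may take $g=1$. A positive diagonal matrix does not change the signs of the entries of $w$, so the condition is necessary. Assume that it holds, and let $W=\diag(w_1,\dots,w_m)$. The restriction of $f_w$ to $X_0$ is $W\circ\phi$. This is a diffeomorphism onto the orthant containing $[w]$, which also contains $[v]$. It preserves or reverses orientation according to the sign of $\det W=w_1\cdots w_m$, which is the sign of $v_1\cdots v_m$.
\end{proof}

The criterion $v_iw_i>0$ is a coordinate form of the simplex criterion in \cite{AN}.

\section{Objects defined over $\Z$}

\subsection*{Integer pairs}
An \emph{integer pair} is a pair with $v,w\in\Z^m$.

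\begin{lem}\label{finite}
Given $d>0$ and a compact set $K\subset H$, there are only finitely many integer pairs with $v\cdot w=d$ for which $Y(v,w)$ meets $K$.
\end{lem}
\begin{proof}
If $Aw=\lambda v$ with $\lambda>0$, then
$$(w\cdot Aw)(v\cdot A^{-1}v)=(\lambda d)(d/\lambda)=d^2.$$
For $A\in K$ the left side is at least a fixed positive multiple of $|v|^2|w|^2$. Since $|v|,|w|\geq1$, both vectors are bounded.
\end{proof}

\subsection*{Periodic flats}
Let $D\cong\R^{m-1}$ be the group of elements of $\SL_m\R$ that are positive and diagonal in the coordinates $v_i$ adapted to $X$. It acts simply transitively on $X$ by translations, and it has finite index in the stabilizer of $X$. So $X$ is periodic exactly when $U=D\cap\SL_m\Z$ is a lattice in $D$. The flat cycle $\overline X$ is then the oriented torus $(U\cap\Gamma(q))\bs X$ with its map to $\Gamma(q)\bs H$.

Periodic flats exist. Identify $\Z^m$ with the ring of integers of a totally real field of degree $m$. Multiplication is diagonal in the coordinates given by the real embeddings, and by Dirichlet's unit theorem the squares of units form a lattice in the corresponding group $D$.

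\begin{lem}\label{norm}
Let $X$ be a periodic flat.
\begin{enumerate}
\item There is a polynomial $F$ on $\Z^m$, with integer coefficients, such that $F(v)=c\,v_1\cdots v_m$ for a real constant $c>0$.
\item For each $d>0$ there is a constant $C$ such that $|F(v)|\leq C$ whenever $(v,w)$ is an integer pair, $v\cdot w=d$, and $Y(v,w)$ meets $X$.
\end{enumerate}
\end{lem}
\begin{proof}
A lattice is not contained in finitely many hyperplanes, so some $\tau\in U$ has distinct eigenvalues $\lambda_1,\dots,\lambda_m$. Vandermonde's formula gives
$$\det(v,\tau v,\dots,\tau^{m-1}v)=v_1\cdots v_m\prod_{i<j}(\lambda_j-\lambda_i).$$
The left side has integer coefficients, and we take it or its negative as $F$.

For (2), write $X=UK$ with $K$ compact. If $Y(v,w)$ meets $X$, then an element of $U$ moves $(v,w)$ to one of the finitely many pairs in Lemma~\ref{finite}. This does not change $F(v)$, because elements of $U$ are diagonal with determinant one.
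\end{proof}

We call $F$ a \emph{norm form} of $X$.

\section{Intersections in a congruence cover}
Let $(v,w)$ be an integer pair. By Lemma~\ref{finite}, the submanifolds $Y(v',w')$, for $(v',w')$ in the orbit $\Gamma(q)(v,w)$, form a locally finite family. The group $\Gamma(q)$ permutes them and respects their coorientations. Dividing their abstract disjoint union by $\Gamma(q)$ therefore gives a proper cooriented immersion
$$\overline Y(v,w)\longrightarrow\Gamma(q)\bs H$$
of codimension $m-1$. Intersection with such an immersion is a linear functional on $H_{m-1}(\Gamma(q)\bs H;\Q)$. Its value on a closed oriented manifold mapped in transversally is the signed count of intersections. Neither map has to be an embedding. For the torus $\overline X$, we count the points of the sets $X\cap Y(v',w')$, over all $(v',w')$ in the orbit, modulo $U\cap\Gamma(q)$.

\begin{prp}\label{cover}
Let $X,F,d,C$ be as in Lemma~\ref{norm}, let $(v,w)$ be an integer pair with $v\cdot w=d$, and let $q>C+|F(v)|$.
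\begin{enumerate}
\item If $F(v)\neq0$ and $Y(v,w)$ meets $X$, then $\overline X\cdot\overline Y(v,w)\neq0$.
\item If $|F(v)|>C$, then $\overline X\cdot\overline Y(v,w)=0$.
\end{enumerate}
\end{prp}
\begin{proof}
Suppose that $(v',w')\in\Gamma(q)(v,w)$ and that $Y(v',w')$ meets $X$. Then $|F(v')|\leq C$. Also $v'\equiv v$ modulo $q$, so $F(v')\equiv F(v)$ modulo $q$. By the choice of $q$,
$$F(v')=F(v).$$
In case (2) this is impossible, so there are no intersections. In case (1), Lemma~\ref{sign} shows that every intersection is transverse and has the sign of $F(v)$, and by hypothesis there is at least one.
\end{proof}

\section{Proofs of Theorems \ref{one} and \ref{main}}\label{proofs}
Let $X$ be a periodic flat with norm form $F$. Choose $v\in\Z^m$ with all $v_i\neq0$. Then choose $w\in\Z^m$ in the nonempty open cone where $v_iw_i>0$ for all $i$. We have $F(v)\neq0$, and $Y(v,w)$ meets $X$ by Lemma~\ref{sign}. Proposition~\ref{cover}(1) shows that $[\overline X]\neq0$ for all large $q$. This proves Theorem~\ref{one}.

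Keep this pair, and let $C$ be the bound for $d=v\cdot w$. Choose an elementary matrix $u\in\SL_m\Z$ with $e=uv-v\neq0$. Then $u^tv=v+te$, and
$$F(u^tv)=c\,(v_1+te_1)\cdots(v_m+te_m)$$
is a nonconstant polynomial in $t$, since no factor is identically zero and some $e_i\neq0$. After replacing $u$ by a large power, we have
$$|F(u^tv)|>C\qquad\text{for every integer }t\neq0.$$
For $1\leq i,j\leq N$, put $X_i=u^iX$ and $Y_j=Y(u^j(v,w))$. The flat $X_i$ is periodic, with norm form $F\circ u^{-i}$ and the same bound $C$. The value of this form at $u^jv$ is $F(u^{j-i}v)$, and $Y_i$ meets $X_i$. By Proposition~\ref{cover}, for all large $q$,
$$\overline X_i\cdot\overline Y_i\neq0\qquad\text{and}\qquad\overline X_i\cdot\overline Y_j=0\quad(i\neq j).$$
So $[\overline X_1],\dots,[\overline X_N]$ are linearly independent. This proves Theorem~\ref{main}.\qed

\section{The image of a flat}
We record two facts that match our conventions with the wording of Theorem~\ref{one} in \cite{AN}. Neither is used for Theorem~\ref{main}. A periodic flat clearly has compact image, and the first fact is the converse.

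\begin{lem}\label{compact}
A flat $X$ with compact image in $\SL_m\Z\bs H$ is periodic.
\end{lem}
\begin{proof}
Let $\mathcal O$ be the $\SL_m\Z$-orbit of $X$ in the manifold of all flats. The union of the members of $\mathcal O$ is closed in $H$, so it contains every flat $X'$ in the closure of $\mathcal O$. Two flats that meet do so in an affine subspace, and $X'$ is not a countable union of proper affine subspaces. Hence $X'\in\mathcal O$. Being closed and countable, $\mathcal O$ has an isolated point by Baire's theorem. Being an orbit, it is then discrete.

Choose a compact set $K\subset H$ whose $\SL_m\Z$-translates cover $X$. The flats that meet $K$ form a compact set, so only finitely many of them lie in $\mathcal O$, say $\gamma_1X,\dots,\gamma_rX$. Given $A\in X$, take $\gamma\in\SL_m\Z$ moving $A$ into $K$. Then $\gamma X=\gamma_iX$ for some $i$, so $\gamma_i^{-1}\gamma$ stabilizes $X$ and moves $A$ into $\gamma_i^{-1}K$. Thus the stabilizer acts cocompactly.
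\end{proof}

\begin{rem}
For large $q$ the image of $X$ in $\Gamma(q)\bs H$ is an embedded torus, and $[\overline X]$ is a nonzero multiple of its fundamental class. Indeed, take $\tau$ as in the proof of Lemma~\ref{norm}, and suppose that $\gamma\in\Gamma(q)$ and $A\in X\cap\gamma X$. Both $\tau$ and $\tau'=\gamma\tau\gamma^{-1}$ are self-adjoint for the inner product $A^{-1}$. So $\tr\big((\tau-\tau')^2\big)$ lies between $0$ and $4\tr(\tau^2)$, and it vanishes only if $\tau=\tau'$. It is also divisible by $q^2$. If $q^2>4\tr(\tau^2)$, it follows that $\gamma$ commutes with $\tau$, and hence acts on $X$ by a translation.
\end{rem}

\section{Questions}
\begin{itemize}
\item (Other arithmetic groups) The proof of Theorem~\ref{one} needs complementary cycles labelled by lattice vectors, and an integer polynomial, invariant under the translations of the flat, that gives the sign of an intersection. For which other groups do these exist?
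\item (The least level) How does the smallest $q$ with $[\overline X]\neq0$ depend on the arithmetic of $X$? Our argument excludes all cancellation, which may be much more than is necessary.
\end{itemize}

\end{document}
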